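\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\normalfont(\roman*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rsc}{\mathrm{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\gb}{\overline{g}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title{An elliptic criterion for the existence of instantaneously complete Yamabe flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a noncompact Riemannian manifold of dimension $m\geq3$ to admit an instantaneously complete Yamabe flow. Nothing is assumed about the topology, the conformal class, the curvature or the completeness of the initial metric. The condition is the completeness of a metric obtained by solving three elliptic equations. All metrics in a conformal class admit such a flow if and only if the class contains a complete metric with scalar curvature at most $-1$ outside a compact set. The time for which a complete flow exists is determined up to a factor of two.
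\end{abstract}

Hamilton \cite{Ham} proposed the Yamabe flow $\partial_tg=-\Rsc g$ and solved it on closed manifolds. The convergence theory in that setting is due to Chow \cite{Chow}, Ye \cite{Ye}, Schwetlick and Struwe \cite{SS} and Brendle \cite{Br1,Br2}. On a noncompact manifold one looks for complete solutions, and these need not exist. Ma and An \cite{MA} obtained them for a short time from complete, locally conformally flat metrics with bounded scalar curvature and Ricci curvature bounded below. Schulz \cite{S3} allowed unbounded initial curvature if the initial metric is uniformly equivalent to a complete conformal metric with bounded, non-positive scalar curvature and positive Yamabe invariant.

On surfaces the problem is settled. By the work of Topping and Giesen \cite{T1,GT,T2}, every smooth metric starts a unique flow which is complete at all positive times. Schulz \cite{S1} extended the existence statement to conformally hyperbolic metrics in dimension $m\geq3$ whose conformal factor and scalar curvature are bounded above, and he later removed both bounds \cite{S2}. He also showed that existence fails on the punctured sphere \cite[Theorem 3]{S1}. If an $n$-dimensional closed submanifold is removed from a closed Riemannian manifold, existence holds exactly when $n>\frac{m-2}{2}$ \cite{S4}. The existence proof there applies to conformal classes containing a complete metric of constant negative scalar curvature. Such classes were studied by Loewner and Nirenberg \cite{LN}, Aviles and McOwen \cite{AM} and Labutin \cite{Lab}.

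Our aim is to decide the existence question for every manifold and every initial metric. Throughout, $M$ is a connected, noncompact manifold without boundary of dimension $m\geq3$, and $g_0$ is a smooth Riemannian metric on $M$.

\begin{defn*}
A \emph{Yamabe flow} is a smooth family $(g(t))_{t\in[0,T]}$ of metrics with $\partial_tg=-\Rsc_gg$. It is \emph{instantaneously complete} if $g(t)$ is complete for $0<t\leq T$. The \emph{completeness time} $T_c$ of $g_0$ is the supremum of all $T>0$ for which such a flow with $g(0)=g_0$ exists. If there is none, then $T_c=0$.
\end{defn*}

We use $g_0$ as background metric and set
\[
p=\frac{m+2}{m-2},\qquad q=\frac{m+2}{4},\qquad \alpha=\frac{4q(m-1)}{m-2},\qquad L=\alpha\Delta_{g_0}-q\Rsc_{g_0}.
\]
Thus $\frac1p+\frac1q=1$ and $q-1=\frac1{p-1}=\frac qp$. For a function $U\geq0$ we write $g[U]=U^{p-1}g_0$, and we count $g[0]=0$ as incomplete. If $U>0$, then $LU=-q\Rsc_{g[U]}U^p$. Hence $g[U(\cdot,t)]$ is a Yamabe flow if and only if
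\begin{equation}\label{flow}
\partial_tU^p=LU.
\end{equation}
There is always a largest Yamabe flow $(\gb(t))_{t\in[0,T_*[}$ with initial metric $g_0$, where $0<T_*\leq\infty$ (Proposition~\ref{maximal}). We put $\gb(t)=0$ for $t\geq T_*$.

The implicit Euler step of length $\tau>0$ for \eqref{flow} is the elliptic equation
\begin{equation}\label{euler}
X^p-\tau LX=f.
\end{equation}
For locally Lipschitz $f\geq0$ it has a largest solution $J_\tau f\geq0$, which is either positive or identically zero (Lemma~\ref{resolvent}). In particular, $U_*=J_{1/q}0$ defines the largest conformal metric $g_*=g[U_*]$ of scalar curvature $-1$, with $g_*=0$ if no such metric exists. Our test metric $h_\tau$ is given by three steps:
\begin{equation}\label{test}
V_1=J_\tau(1),\qquad V_2=J_\tau(V_1^p),\qquad V_3=J_\tau\bigl((2V_2^p-V_1^p)_+\bigr),\qquad h_\tau=g[V_3].
\end{equation}

\begin{thm}[Existence]\label{thm:existence}
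An instantaneously complete Yamabe flow with initial metric $g_0$ exists if and only if $h_\tau$ is complete for some $\tau>0$. One exists for all time if and only if $h_\tau$ is complete for every $\tau>0$. More precisely, there are constants $\sigma,C>0$ depending only on $m$ such that
\begin{equation}\label{twosided}
C^{-1}\,\gb(6q\tau)\leq h_\tau\leq C\,\gb(\sigma\tau)\qquad\text{for all }\tau>0.
\end{equation}
\end{thm}

\begin{rem*}
We have $2V_2^p-V_1^p=(1-q\tau\Rsc_{g[V_2]})V_2^p$. So the test takes two Euler steps, discards the region where the scalar curvature exceeds $\frac1{q\tau}$, and takes a third step. Without the truncation the result would always be positive and could not detect extinction.

One always has $h_\tau\geq q\tau g_*$ and $\gb(t)\geq tg_*$. On hyperbolic space $g_*\geq m(m-1)g_{\mathbb H}$, so for smooth data we recover the existence theorems of \cite{S1,S2} together with their lower bound.
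\end{rem*}

\begin{thm}[Unconditional existence]\label{thm:class}
For a conformal class $\mathcal C$ on $M$, the following are equivalent.
\begin{enumerate}
\item Every metric in $\mathcal C$ starts an instantaneously complete Yamabe flow.
\item Some complete metric in $\mathcal C$ has scalar curvature $\Rsc\leq-1$ outside a compact set.
\end{enumerate}
In this case $T_c=T_*$ for every $g_0\in\mathcal C$. Moreover, $T_c=\infty$ for every $g_0\in\mathcal C$ if and only if, in addition, $\mathcal C$ contains a metric with $\Rsc=-1$ or contains no metric with $\Rsc\geq1$.
\end{thm}

\begin{rem*}
Every noncompact Riemann surface satisfies (ii), which agrees with the theorem of Giesen and Topping. The compact set in (ii) cannot be omitted. For example, the class of the flat cylinder $\mathbb T^{m-1}\times\R$ satisfies (ii), since its ends are conformal to hyperbolic cusps. It contains no metric with $\Rsc=-1$, by the Keller--Osserman estimate, and none with $\Rsc\geq1$, by parabolicity. Every metric in this class therefore has $T_c=\infty$.
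\end{rem*}

\begin{defn*}
Let $h=g[H]$ be either zero or a smooth metric with scalar curvature bounded below. We call $h$ a \emph{$\tau$-barrier} for $g_0$ if there is a smooth function $W\geq0$ with
\begin{equation}\label{barrier}
1+\tfrac{\tau}{q}LW+W^p\leq H^p.
\end{equation}
\end{defn*}

\begin{thm}[Non-existence]\label{thm:barrier}
Let $\tau_*\in[0,\infty]$ be the infimum of all $\tau>0$ for which there is a $\tau$-barrier $h$ such that $h+g_*$ is incomplete. Then
\[
\theta^{-1}\tau_*\leq T_c\leq\tau_*,\qquad\text{where }\ \theta=p^{1/p}q^{1/q}\leq2.
\]
No Yamabe flow starting from $g_0$ is complete at any time $t>T_c$.
\end{thm}

Under curvature or volume conditions the criterion becomes simpler.

\begin{thm}\label{thm:explicit}
\begin{enumerate}
\item If $\Rsc_{g_0}$ is bounded above, then $T_c>0$ if and only if $g[J_1(1)]$ is complete. If $\Rsc_{g_0}$ is bounded, then $T_c>0$ if and only if $g_0+g_*$ is complete.
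\item If $g_0$ is complete with Ricci curvature bounded below, then $T_c>0$ if and only if there is a complete conformal metric $h\leq g_0$ with scalar curvature bounded above.
\item Suppose that $\Rsc_{g_0}\to+\infty$ at infinity, or that $g_0$ has finite volume and positive Yamabe constant outside a compact set. Then $T_c>0$ if and only if the conformal class of $g_0$ satisfies the conditions of Theorem~\ref{thm:class}.
\end{enumerate}
\end{thm}

\begin{rem*}
The Euclidean conformal class violates these conditions by \cite[Theorem 3]{S1}. Part (iii) therefore extends that theorem from conformal factors $u_0\leq b|x|^{-4}$ to all conformal metrics of finite volume on $\R^m$.

We do not obtain the exact value of $T_c$ when it is positive and finite. We also make no claim about uniqueness beyond the maximality of $\gb$.

Several devices in the proofs are known. Maximally stretched flows appear in \cite{T1,S1}. The monotonicity of $\gb(t)/t$ is the scaling argument of B\'enilan and Crandall \cite{BC}. Integration in time was used to pass from fast diffusion to elliptic inequalities by Herrero and Pierre \cite{HP}, and on manifolds by Grillo, Muratori and Punzo \cite{GMP}. Equations of the type \eqref{barrier} with $H=0$ were studied by Baras and Pierre \cite{BP}. The main new ingredients are the envelope in Lemma~\ref{upper} and the truncation in \eqref{test}.
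\end{rem*}

\section{Existence}

This section is devoted to Theorem~\ref{thm:existence}. We first construct $J_\tau$ and the maximal flow by an exhaustion with infinite boundary values. We then compare the two by means of weighted time integrals of the flow.

Fix an exhaustion $D_1\Subset D_2\Subset\dots$ of $M$ by smooth, connected, precompact domains. Each $D_j$ carries two auxiliary functions. The solution of $\Delta\varphi=A\varphi$ with boundary value $1$ satisfies $\varphi>0$ and $L\varphi>0$ on $\overline D_j$ if $A$ is large. Next, let $d\in C^\infty(\overline D_j)$ be positive in $D_j$ and zero on $\partial D_j$. Then $\beta=d^{-2/(p-1)}$ tends to infinity at $\partial D_j$ and satisfies $L\beta\leq A\beta^p$ for some $A$.

\subsection{The elliptic equation}

Let $\tau>0$ and let $f\geq0$ be locally Lipschitz. A continuous function $X\geq0$ satisfies $LX\geq\Theta$ \emph{in the support sense} if near every point $y$ with $X(y)>0$ there is a $C^2$ function $v\leq X$ with $v(y)=X(y)$ and $Lv(y)\geq\Theta(y)$. Subsolutions of \eqref{euler} are understood in this sense.

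\begin{lem}[Comparison]\label{comparison}
Let $D\Subset M$ be open. Let $X\in C^0(\overline D)$ be a subsolution and $0<Y\in C^2(D)$ a supersolution of \eqref{euler} in $D$. If $\limsup X/Y\leq1$ at $\partial D$, then $X\leq Y$.
\end{lem}

\begin{proof}
Otherwise $X/Y$ attains a maximum $\lambda>1$ at some $y\in D$. A support function $v$ at $y$ touches $\lambda Y$ from below. At $y$ we obtain
\[
\lambda^pY^p-f\leq\tau Lv\leq\lambda\tau LY\leq\lambda Y^p-\lambda f,
\]
which is impossible.
\end{proof}

\begin{lem}[Largest solution]\label{resolvent}
There are positive solutions $J^j_\tau f\in C^2(D_j)$ of \eqref{euler} which tend to infinity at $\partial D_j$ and decrease to a solution $J_\tau f\in C^2(M)$. This solution dominates every subsolution on $M$. It is positive or identically zero, and it is smooth if $f$ is. For $a,b>0$ there is a constant $C=C(m,a\tau,b\tau)$ with the following properties.
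\begin{enumerate}
\item If $0\leq X_j\in C^0(D_j)$ and $LX_j\geq aX_j^p-bf$ in the support sense for all $j$, then $\limsup_jX_j\leq CJ_\tau f$.
\item If $0<Y\in C^2(D_j)$ tends to infinity at $\partial D_j$ and $LY\leq aY^p-bf$, then $J_\tau f\leq CY$ in $D_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Small multiples of $\varphi$ are subsolutions and large constants are supersolutions in $D_j$. So \eqref{euler} has a positive solution in $D_j$ with boundary value $k\in\mathbb N$. By Lemma~\ref{comparison}, these solutions increase with $k$ and stay below a fixed multiple of $\beta$. Let $J_\tau^jf$ be their limit.

By Lemma~\ref{comparison} again, $J^j_\tau f$ dominates every subsolution defined near $\overline D_j$. In particular it decreases with $j$. Interior estimates and the strong maximum principle give the stated properties of the limit.

In (i), the function $X_i/C$ is a subsolution for $C=\max\{(a\tau)^{1-q},b\tau\}$. Hence $X_i\leq CJ^j_\tau f$ in $D_j$ for all $i>j$. In (ii), the function $CY$ is a supersolution for $C=\max\{(a\tau)^{q-1},(b\tau)^{-1}\}$, and Lemma~\ref{comparison} applies.
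\end{proof}

\subsection{The maximal flow}

\begin{prop}[Maximal flow]\label{maximal}
There are smooth positive solutions $U_j$ of \eqref{flow} in $D_j\times[0,\infty[$ with $U_j(\cdot,0)=1$, and a time $T_*\in{]0,\infty]}$, such that the following holds.
\begin{enumerate}
\item If $U$ is smooth and positive on $\overline D_j\times[0,T]$ with $\partial_tU^p\leq LU$ and $U(\cdot,0)\leq1$, then $U\leq U_j$.
\item For $t>0$, the function $U_j(\cdot,t)$ tends to infinity at $\partial D_j$. Moreover,
\begin{equation}\label{AB}
t\mapsto t^{1-q}U_j(\cdot,t)\ \text{ is non-increasing},\qquad LU_j\leq\frac qt\,U_j^p.
\end{equation}
\item The $U_j$ decrease to a limit $\Ub$, which is a smooth positive solution of \eqref{flow} in $M\times[0,T_*[$. For $t\geq T_*$ we have $\Ub(\cdot,t)=0$ almost everywhere.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U_{j,k}$ solve \eqref{flow} in $D_j$ with initial value $1$ and lateral boundary value $1+kt$. It exists by Proposition~\ref{parabolic}, because on $[0,T]$ we have the subsolution $\varepsilon\varphi$ and the supersolution $(1+kT)\ex^{At}$, for small $\varepsilon$ and large $A$. These solutions increase with $k$. They stay below the supersolution $A'(1+t)^{q-1}\beta$ for some $A'$ independent of $k$. Their limit $U_j$ is a smooth solution which tends to infinity at $\partial D_j$ for $t>0$.

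A function $U$ as in (i) satisfies $U\leq1+kt$ on $\partial D_j$ for large $k$. This proves (i), and it follows that $U_{j+1}\leq U_j$. For $\lambda\geq1$, the function $\lambda^{1-q}U_{j,k}(\cdot,\lambda t)$ solves \eqref{flow} and lies below $U_{j,k'}$ if $k'\geq\lambda k$. This gives the monotonicity in \eqref{AB}. The second inequality there follows by differentiation.

Let $\Ub=\lim U_j$, and let $T_*$ be the supremum of all $t$ for which $\Ub(\cdot,t)$ is not zero almost everywhere. On a small geodesic ball $B_r(x)$ consider $v=(r^2-\operatorname{dist}(x,\cdot)^2)^3$. Since $Lv\geq0$ near $\partial B_r(x)$, we have $Lv\geq-Av^p$ for some $A>0$. Thus $(\varepsilon-At/q)^{q-1}v$ is a subsolution of \eqref{flow} for $t<q\varepsilon/A$. For small $\varepsilon$ it lies below $U_j$ for all large $j$. So $\Ub$ has a positive lower bound near each point $(x,0)$, and $T_*>0$.

Let $0<T<T_*$. By monotonicity, $\Ub(\cdot,T)$ is not zero almost everywhere. By \eqref{AB} and the local upper bounds, $LU_j\leq CU_j$ holds locally at time $T$, uniformly in $j$. The weak Harnack inequality (Proposition~\ref{harnack}) shows that $\Ub(\cdot,T)$ has a positive lower bound on each compact set. Since $\Ub(\cdot,t)\geq(t/T)^{q-1}\Ub(\cdot,T)$ for $t\leq T$, the function $\Ub$ has local positive lower bounds on $M\times[0,T_*[$. The convergence is therefore locally smooth there.

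Finally, for $\psi\in C_c^\infty(M)$ the functions $t\mapsto\int U_j^p\psi$ are locally Lipschitz, uniformly for large $j$. Hence $\Ub(\cdot,T_*)=0$ almost everywhere if $T_*<\infty$.
\end{proof}

We define $\gb(t)=g[\Ub(\cdot,t)]$ for $t<T_*$.

\begin{cor}\label{basic}
\begin{enumerate}
\item The metric $\gb(t)$ is complete for $0<t<T_c$. If some Yamabe flow starting from $g_0$ is complete at a time $t>0$, then $t\leq T_c$.
\item We have $\gb(t)\geq tg_*$ for all $t$.
\item If $h\leq g_0$ is a conformal metric with $\Rsc_h\leq K$, $K>0$, then $\gb(t)\geq(1-Kt)h$ for $t<\frac1K$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $g$ be a Yamabe flow with $g(0)=g_0$ and $g(t)$ complete. Proposition~\ref{maximal} gives $t<T_*$ and $\gb(s)\geq\frac st\gb(t)\geq\frac stg(t)$ for $0<s\leq t$. This proves (i). For (ii) and (iii), apply Proposition~\ref{maximal}\,(i) to the conformal factors of $(t+\varepsilon)g_*$ and of $(1-Kt)h$. In the first case $\varepsilon>0$ is chosen small depending on $j$.
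\end{proof}

\subsection{Upper and lower bounds}

Replacing $g_0$ by $g_0/\tau$ turns $L$ into $\tau L$ and $\Ub(\cdot,t)$ into $\Ub(\cdot,\tau t)$. We use this scaling to reduce to $\tau=1$.

\begin{lem}[Lower bound]\label{lower}
Let $t,b>0$. If $f\leq b\,\Ub(\cdot,t)^p$, then $J_\tau f\leq C\,\Ub(\cdot,t)$ with $C=C(m,b,t/\tau)$.
\end{lem}

\begin{proof}
Let $\tau=1$ and $Y=U_j(\cdot,t)$. By \eqref{AB} we have $LY\leq(\frac qt+1)Y^p-f/b$. Apply Lemma~\ref{resolvent}\,(ii) and let $j\to\infty$.
\end{proof}

The next lemma says that the part of the initial data which is absorbed by $W$ has disappeared after time $q\tau$.

\begin{lem}[Upper bound]\label{upper}
Let $0\leq W\in C^2(M)$ and a locally Lipschitz function $f\geq0$ satisfy
\[
1+\tau LW+W^p\leq f.
\]
Then $\Ub(\cdot,T)\leq CJ_\tau f$ for every $T>q\tau$, with $C=C(m,T/\tau)$.
\end{lem}

\begin{proof}
Let $\tau=1$. Since $T>q$, there are $\varepsilon>0$ and $T_1<T$ with $\int_0^{T_1}\ex^{-\varepsilon s/q}\,\dd s=q$. The function
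\[
\vartheta(t)=\Bigl(1-\frac1q\int_0^t\ex^{-\varepsilon s/q}\,\dd s\Bigr)_+^q
\]
is of class $C^1$. It decreases from $\vartheta(0)=1$, vanishes for $t\geq T_1$, and satisfies $\vartheta'=-\vartheta^{1/p}\ex^{-\varepsilon t/q}$. On $D_j$ we define
\[
Z(\cdot,t)=\int_t^T\ex^{-\varepsilon s}U_j(\cdot,s)\,\dd s,\qquad
X_j=\max_{t\in[0,T]}\bigl(Z(\cdot,t)-\vartheta(t)W\bigr).
\]
Then $X_j$ is continuous, and $X_j\geq Z(\cdot,T_1)\geq cU_j(\cdot,T)>0$ by \eqref{AB}. Integration by parts and H\"older's inequality give
\begin{equation}\label{LZ}
\begin{aligned}
LZ(\cdot,t)&=\ex^{-\varepsilon T}U_j^p(\cdot,T)-\ex^{-\varepsilon t}U_j^p(\cdot,t)+\varepsilon\int_t^T\ex^{-\varepsilon s}U_j^p\,\dd s\\
&\geq\varepsilon T^{1-p}Z^p(\cdot,t)-\ex^{-\varepsilon t}U_j^p(\cdot,t).
\end{aligned}
\end{equation}

Fix $y\in D_j$ and let the maximum defining $X_j(y)$ be attained at $t_0$. Then $t_0<T$, since the value at $T$ is zero. We claim that
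\begin{equation}\label{touch}
\ex^{-\varepsilon t_0}U_j^p(y,t_0)\leq\vartheta(t_0)\bigl(1+W^p(y)\bigr).
\end{equation}
For $t_0=0$ the left-hand side equals $1$. For $t_0>0$ the time derivative vanishes at $t_0$, that is, $\ex^{-\varepsilon t_0}U_j=\vartheta^{1/p}\ex^{-\varepsilon t_0/q}W$. This is equivalent to $\ex^{-\varepsilon t_0}U_j^p=\vartheta W^p$, and \eqref{touch} follows.

The function $v=Z(\cdot,t_0)-\vartheta(t_0)W$ supports $X_j$ at $y$, and $Z(y,t_0)\geq X_j(y)$. By \eqref{LZ} and \eqref{touch}, we have at $y$
\[
Lv\geq\varepsilon T^{1-p}X_j^p-\vartheta(t_0)(1+W^p+LW)\geq\varepsilon T^{1-p}X_j^p-f.
\]
Lemma~\ref{resolvent}\,(i) now yields $c\,\Ub(\cdot,T)\leq\limsup_jX_j\leq CJ_1f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Corollary~\ref{basic}\,(i) it suffices to prove \eqref{twosided}. Let $\tau=1$ and $f=(2V_2^p-V_1^p)_+$. All constants below depend only on $m$.

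For the first inequality, let $W=\frac15(V_1+4V_2)$. Since $LV_1=V_1^p-1$ and $LV_2=V_2^p-V_1^p$, we have
\[
1+5LW=4V_2^p-3V_1^p\leq2f-V_1^p,\qquad W^p\leq\max\{V_1^p,V_2^p\}\leq V_1^p+f.
\]
Thus $1+5LW+W^p\leq3f$. Lemma~\ref{upper} and Lemma~\ref{resolvent}\,(i) give
\[
\Ub(\cdot,6q)\leq CJ_5(3f)\leq CJ_1f=CV_3.
\]

For the second inequality, consider on $D_j$ the functions
\[
\Phi_j=\int_0^1U_j\,\dd s,\qquad\Psi_j=\int_0^1s\,U_j\,\dd s,\qquad\Xi_j=\int_0^2(2-s)U_j\,\dd s.
\]
By \eqref{AB} we have $U_j(\cdot,1)\leq q\Phi_j$ and $U_j(\cdot,1)\leq(q+1)\Psi_j$. In particular $\Phi_j$ and $\Psi_j$ tend to infinity at $\partial D_j$. From \eqref{flow} and Jensen's inequality we obtain
\begin{align*}
L\Phi_j&=U_j^p(\cdot,1)-1\leq C\Phi_j^p-1,\\
L\Psi_j&=U_j^p(\cdot,1)-\int_0^1U_j^p\,\dd s\leq C\Psi_j^p-\Phi_j^p,\\
L\Xi_j&=\int_0^2U_j^p\,\dd s-2\geq c\,\Xi_j^p-2.
\end{align*}
By Lemma~\ref{resolvent}\,(ii), the first line gives $V_1\leq C\Phi_j$. The second line then gives $V_2\leq C\Psi_j$. By Lemma~\ref{resolvent}\,(i), the third line gives $\lim_j\Phi_j\leq\limsup_j\Xi_j\leq CV_1$.

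For $0<\sigma<1$ we split the integral $\Psi_j$ at $s=\sigma$ and use \eqref{AB} to get
\[
\Psi_j\leq\sigma\Phi_j+\sigma^{1-q}U_j(\cdot,\sigma).
\]
Letting $j\to\infty$, we find a constant $C_0\geq1$ such that
\[
V_2\leq C_0\sigma V_1+C_0\sigma^{1-q}\,\Ub(\cdot,\sigma).
\]
Choose $\sigma=\frac1{4C_0}$. Where $f>0$ we have $V_1\leq2V_2$, and hence $V_2\leq C\Ub(\cdot,\sigma)$. Thus $f\leq C\Ub(\cdot,\sigma)^p$ on all of $M$, and Lemma~\ref{lower} yields $V_3\leq C\Ub(\cdot,\sigma)$. If $\sigma\geq T_*$, this forces the continuous function $V_3$ to vanish. In either case $h_1\leq C\gb(\sigma)$.
\end{proof}

\section{Non-existence}

Here we prove Theorems~\ref{thm:class}, \ref{thm:barrier} and~\ref{thm:explicit}. We begin with Theorem~\ref{thm:barrier}, on which the other two depend.

\subsection{Barriers}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
The last assertion is Corollary~\ref{basic}\,(i). The weighted inequality of arithmetic and geometric means gives $\theta\leq\frac pp+\frac qq=2$.

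Let $h=g[H]$ be a $\tau$-barrier and let $T>\tau$. By Lemma~\ref{upper}, $\Ub(\cdot,T)\leq CJ_{\tau/q}(H^p)$. The lower bound on $\Rsc_h$ means that $LH\leq AH^p$ for some $A\geq q$. So $Y=H+J^j_{1/q}0$ satisfies
\[
LY\leq AY^p\leq(A+1)Y^p-H^p.
\]
Lemma~\ref{resolvent}\,(ii) with $j\to\infty$ gives $J_{\tau/q}(H^p)\leq C(H+U_*)$. Hence $\gb(T)\leq C(h+g_*)$. If $h+g_*$ is incomplete, then so is $\gb(T)$ for every $T>\tau$. This proves $T_c\leq\tau_*$.

For the other inequality assume $T_c<\infty$. If $T_c<T_*$, choose $T\in{]T_c,T_*[}$. Otherwise let $T=T_c=T_*$. For $T'>T$ put
\[
\tau=\theta T',\qquad\rho(s)=\Bigl(1-\frac s{T'}\Bigr)^{1-q},\qquad W=\frac q\tau\int_0^T\rho(s)\,\Ub(\cdot,s)\,\dd s.
\]
Integrating by parts for $U_j$ and passing to the limit, we obtain in the sense of distributions
\[
1+\tfrac\tau qLW=\rho(T)\,\Ub^p(\cdot,T)-\int_0^T\rho'\,\Ub^p\,\dd s.
\]
The function $\rho^q(\rho')^{1-q}$ is the constant $(T'/(q-1))^{q-1}$, and $T'(q-1)^{-1/p}=\tau/q$. H\"older's inequality therefore gives
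\[
\int_0^T\rho\,\Ub\,\dd s\leq\Bigl(\int_0^T\rho^q(\rho')^{1-q}\,\dd s\Bigr)^{1/q}\Bigl(\int_0^T\rho'\,\Ub^p\,\dd s\Bigr)^{1/p}
\leq\frac\tau q\Bigl(\int_0^T\rho'\,\Ub^p\,\dd s\Bigr)^{1/p}.
\]
Consequently,
\begin{equation}\label{converse}
1+\tfrac\tau qLW+W^p\leq\rho(T)\,\Ub^p(\cdot,T).
\end{equation}

If $T<T_*$, then $W$ is smooth, and $\Rsc_{\gb(T)}\geq-\frac1T$ by \eqref{AB}. So a constant multiple $h$ of $\gb(T)$ is a $\tau$-barrier. By Corollary~\ref{basic}, $h+g_*\leq C\gb(T)$ is incomplete.

If $T=T_*$, then $g_*=0$ and the right-hand side of \eqref{converse} vanishes. Since $W$ and $LW$ are locally bounded, $W\in W^{2,s}_{\mathrm{loc}}$ for every $s<\infty$. Thus $W$ is a supersolution, and $0$ is a subsolution, of
\begin{equation}\label{source}
-\tfrac\tau qLX=1+X^p.
\end{equation}
Monotone iteration gives solutions $0\leq X\leq W$ in each $D_j$, and a subsequence converges to a solution on $M$. This solution is positive by the strong maximum principle, and hence smooth. So $h=0$ is a $\tau$-barrier.

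In both cases $\tau_*\leq\theta T'$, where $T'$ can be taken arbitrarily close to $T_c$.
\end{proof}

\subsection{Conformal classes}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Assume (ii). Let $g_0\in\mathcal C$ be arbitrary and let $g[H]$ be the metric from (ii). Then $LH\geq qH^p-f$ for some $0\leq f\in C_c^\infty(M)$, so $H\leq CJ_1f$ by Lemma~\ref{resolvent}\,(i). For $0<t<T_*$ the function $\Ub(\cdot,t)$ is continuous and positive, so $f\leq b\,\Ub(\cdot,t)^p$ for some $b$. Lemma~\ref{lower} gives $H\leq C\Ub(\cdot,t)$. Hence $\gb(t)$ is complete and $T_c=T_*>0$.

Assume (i). Fix a background metric in $\mathcal C$ and a function $0\leq f\in C_c^\infty(M)$ which is not identically zero. The smooth metric $h=g[J_{1/q}f]$ satisfies $h\geq g_*$ and $\Rsc_h\geq-1$, with $\Rsc_h=-1$ outside the support of $f$. Now take $h$ as initial metric. Choosing $W=0$ shows that $h$ is a $\tau$-barrier for itself for every $\tau$. Its completeness time is positive by (i), so Theorem~\ref{thm:barrier} implies that $h+g_*\leq2h$ is complete. This proves (ii).

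It remains to show that $T_*<\infty$ for some $g_0\in\mathcal C$ if and only if $g_*=0$ and $\mathcal C$ contains a metric with $\Rsc\geq1$. If $T_*<\infty$, then $g_*=0$ by Corollary~\ref{basic}\,(ii). The positive solution $X$ of \eqref{source} constructed above satisfies $\Rsc_{g[X]}\geq\frac1\tau$, and we may rescale it. Conversely, let $g_*=0$ and $\Rsc_{g_0}\geq1$. Lemma~\ref{upper} applies with $W=1$, $\tau=2/q$ and $f=0$. It gives $\Ub(\cdot,T)\leq CJ_{2/q}0=0$ for $T>2$.
\end{proof}

\subsection{Curvature and volume conditions}

Under a lower Ricci bound there are barriers whose scalar curvature is bounded from both sides.

\begin{lem}[Barriers of bounded scalar curvature]\label{ricci}
Let $g_0$ be complete with $\Ric\geq-g_0$, and let $\tau>0$. There are a constant $\Lambda$ and a smooth function $0\leq V\leq2$ with $|LV|\leq\Lambda V^p$ such that a constant multiple of $g[V]$ is a $\tau$-barrier.
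\end{lem}

\begin{proof}
Let $\Lambda\geq qm$ be large. All other constants depend only on $m$. Set
\[
F(s)=\int_0^sz^p(1-z)\,\dd z,\qquad Q(v)=\int\bigl(\alpha|\nabla v|^2+q\Rsc_{g_0}v^2\bigr).
\]
Since $\Rsc_{g_0}\geq-m$, the functional $\frac12Q(v)-\Lambda\int F(|v|)$ on $H^1_0(D_j)$ does not increase when $v$ is replaced by $\min\{|v|,2\}$. So it has a minimiser with values in $[0,2]$. A subsequence of these minimisers converges in $C^2_{\mathrm{loc}}$ to a solution $0\leq V\leq2$ of $-LV=\Lambda V^p(1-V)$. It is positive or identically zero, and hence smooth.

Minimality and the Euler--Lagrange equation imply, for every compactly supported Lipschitz function $\psi\geq0$, that
\[
\tfrac12Q(\psi)\geq\Lambda\int\bigl(F(V+\psi)-F(V)-F'(V)\psi\bigr).
\]
Suppose that $\psi\leq\frac18$. We have $F''(s)\geq\frac12s^{p-1}$ on $[0,\frac14]$. So the integrand is at least $c\psi^{p+1}$ where $V\leq\frac18$, and at least $-C\psi^2$ elsewhere. With $P=q(\Rsc_{g_0}+m)+C_1\Lambda V^p\geq0$ and a suitable $C_1$, it follows that
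\[
\mathcal E(\psi):=\int\bigl(\alpha|\nabla\psi|^2+P\psi^2\bigr)\geq c\Lambda\int\psi^{p+1}.
\]
We now use Maz'ya's truncation argument \cite{Maz}. Let $\phi\geq0$ be Lipschitz with compact support, and let $\phi_i=\min\{(\phi-2^i)_+,2^i\}$ for $i\in\mathbb Z$. The choice $\psi=2^{-i-3}\phi_i$ gives $\mathcal E(\phi_i)\geq c\Lambda4^i\vol\{\phi\geq2^{i+1}\}$. Since $\sum_i\mathcal E(\phi_i)\leq\mathcal E(\phi)$, we obtain
\begin{equation}\label{gap}
\mathcal E(\phi)\geq c\Lambda\int\phi^2.
\end{equation}

Let $w_j\geq0$ solve $-\alpha\Delta w_j+Pw_j=1$ in $D_j$ with zero boundary values, and extend it by zero. Fix $x\in M$. Put $r=\Lambda^{-1/2}$ and $\omega=\exp(-\varepsilon\operatorname{dist}(x,\cdot)/r)$. By \eqref{gap},
\[
c\Lambda\int\omega^2w_j^2\leq\mathcal E(\omega w_j)=\int\omega^2w_j+\alpha\int w_j^2|\nabla\omega|^2\leq\int\omega^2w_j+\alpha\varepsilon^2\Lambda\int\omega^2w_j^2.
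\]
Fix $\varepsilon=\varepsilon(m)\leq1$ so that the last term can be absorbed. If $(m-1)r\leq\varepsilon$, the Cauchy--Schwarz inequality and Proposition~\ref{riccifacts}\,(i) give
\[
\Lambda^2\int\omega^2w_j^2\leq C\int\omega^2\leq C\vol B_r(x).
\]
The function $u=w_j+r^2$ satisfies $\Delta u\geq-r^{-2}u$ weakly on $M$. Proposition~\ref{riccifacts}\,(ii) thus yields $w_j(x)\leq C_2/\Lambda$.

The $w_j$ increase to a smooth function $0\leq w\leq C_2/\Lambda$ with
\[
Lw=(qm+C_1\Lambda V^p)w-1.
\]
Let $W=4qw/\tau$ and $\Lambda\geq\max\{2qmC_2,4qC_2/\tau\}$. Then $W\leq1$ and $\frac\tau qLW\leq-2+4C_1C_2V^p$. So \eqref{barrier} holds with $H^p=4C_1C_2V^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
(i) By Lemma~\ref{resolvent}\,(i), any two of the functions $J_\tau(1)$ are comparable. Lemma~\ref{upper} with $W=0$ and $f=1$ therefore gives $\Ub(\cdot,t)\leq C(t)J_1(1)$ for all $t>0$. If $\Rsc_{g_0}\leq K$, the reverse estimate holds for $0<t<\frac1K$, by Corollary~\ref{basic}\,(iii) and Lemma~\ref{lower}. This proves the first claim. If $\Rsc_{g_0}$ is bounded, then $g_0$ is a $\tau$-barrier for every $\tau$. So $T_c>0$ implies that $g_0+g_*$ is complete. The converse follows from Corollary~\ref{basic}\,(ii) and (iii).

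(ii) The condition is sufficient by Corollary~\ref{basic}\,(iii). Conversely, rescale so that $\Ric\geq-g_0$ and let $0<\tau<T_c$. For $V$ as in Lemma~\ref{ricci}, Theorem~\ref{thm:barrier} shows that $g[V+U_*]$ is complete. Its scalar curvature is bounded above, because $-L(V+U_*)\leq\Lambda V^p\leq\Lambda(V+U_*)^p$. The function $U_*$ is bounded by Proposition~\ref{riccifacts}\,(iii). A small multiple of $g[V+U_*]$ is the required metric $h$.

(iii) One implication is Theorem~\ref{thm:class}. For the other, let $0<q\tau<T_c$. It suffices to find a smooth $W\geq0$ such that $1+\tau LW+W^p\leq0$ outside a compact set. Indeed, Lemma~\ref{upper} then applies with some $f\in C_c^\infty(M)$. It shows that $g[J_\tau f]$ is complete, and this metric has constant negative scalar curvature outside the support of $f$.

If $\Rsc_{g_0}\to+\infty$, take $W=1$. In the other case there is $\gamma>0$ such that, for large $j$, the set $E=M\setminus\overline D_j$ satisfies
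\[
-\int\phi L\phi\geq\gamma\|\phi\|_{p+1}^2\qquad\text{for all }\phi\in C_c^\infty(E).
\]
Define $\delta$ by $\delta^{p-1}=\tau\gamma/2$, and take $j$ so large that $\vol(E)\leq\delta^{p+1}$. On $E\cap D_i$, $i>j$, solve $-\tau LW_{n+1}=1+W_n^p$ with zero boundary values, starting from $W_0=0$. These functions increase with $n$ and $i$. Testing with $W_{n+1}$ gives
\[
\tau\gamma\|W_{n+1}\|_{p+1}\leq\delta^p+\|W_n\|_{p+1}^p,
\]
so $\|W_n\|_{p+1}\leq\delta$ by induction. The limit lies in $L^{p+1}(E)$ and solves $-\tau LW=1+W^p$ in the sense of distributions. Hence it lies in $W^{2,2m/(m+2)}_{\mathrm{loc}}\subset H^1_{\mathrm{loc}}$. By the Brezis--Kato theorem \cite{BK} it is locally bounded, and being positive it is smooth. We multiply it by a cutoff function which vanishes near $\overline D_j$ and equals $1$ outside a compact set.
\end{proof}

\appendix
\section{Auxiliary results}

The following standard facts were used above.

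\begin{prop}[Parabolic theory]\label{parabolic}
Let $D\Subset M$ be a smooth domain and $T>0$.
\begin{enumerate}
\item Let $U\geq0$ and $Y>0$ be continuous on $\overline D\times[0,T]$ and smooth in $D\times{]0,T]}$, with $\partial_tU^p\leq LU$ and $\partial_tY^p\geq LY$. If $U\leq Y$ on the parabolic boundary, then $U\leq Y$.
\item Suppose that Lipschitz data on the parabolic boundary, with smooth initial value, lie between a positive subsolution and a positive supersolution. Then \eqref{flow} has a positive solution with these data which is continuous on $\overline D\times[0,T]$ and smooth in $D\times[0,T]$.
\item Solutions with the same smooth initial value and locally uniform positive upper and lower bounds have locally uniformly bounded derivatives of all orders in $D\times[0,T]$.
\end{enumerate}
\end{prop}

Part (i) follows by testing Kato's inequality $\partial_t(U^p-Y^p)_+\leq L(U-Y)_+$ with the first Dirichlet eigenfunction and applying Gronwall's lemma. Between positive bounds, \eqref{flow} is a uniformly parabolic equation in divergence form for $U^p$. So (ii) and (iii) follow from \cite[Chapters III--V]{LSU}.

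\begin{prop}[Weak Harnack inequality {\cite[Theorem 8.18]{GiT}}]\label{harnack}
Let $K$ be a compact subset of a connected open set $D\Subset M$, and let $A>0$. There is a constant $C$ such that every smooth $U>0$ with $LU\leq AU$ in $D$ satisfies $\int_KU\leq C\inf_KU$.
\end{prop}

\begin{prop}[Ricci curvature bounded below]\label{riccifacts}
Let $g_0$ be complete with $\Ric\geq-g_0$, let $x\in M$ and let $0<r\leq1$.
\begin{enumerate}
\item (Bishop--Gromov) For $s\geq1$ we have $\vol B_{sr}(x)\leq s^m\ex^{(m-1)sr}\vol B_r(x)$.
\item (\cite{SC}) If $u\geq0$ is Lipschitz and $\Delta u\geq-r^{-2}u$ weakly in $B_r(x)$, then
\[
u(x)^2\vol B_r(x)\leq C(m)\int_{B_r(x)}u^2.
\]
\item (\cite{CY}) If $0\leq u\in C^2(M)$ and $\Delta u\geq au^p-bu$ with $a,b>0$, then $u$ is bounded.
\end{enumerate}
\end{prop}

\end{document}
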